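\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oY}{\bar{Y}}
\newcommand{\oD}{\bar{D}}
\newcommand{\oP}{\bar{P}}
\newcommand{\ob}{\bar{\beta}}
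\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{The equations of the mirror of a Looijenga pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Gross, Hacking and Keel \cite{GHK11} attach a mirror to every rational
surface with an anticanonical cycle. Their construction takes infinitely many
Gromov--Witten invariants as input, and its output has been written down in
only a few cases. The model for these is the theorem of Gross, Hacking, Keel
and Siebert \cite{GHKS}, which gives the equation of the mirror of a cubic
surface with a triangle of lines. We show here that their equation is one case
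of a closed formula, and that a formula of the same kind exists for every pair.

We work over an algebraically closed field $\kk$ of characteristic zero. A
\emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with a
singular nodal anticanonical curve $D=D_1+\cdots+D_n$. Let $P$ be the set of
lattice points of a strictly convex rational polyhedral cone in $H_2(Y,\RR)$
containing the effective classes, and let $\widehat{\kk[P]}$ be the completion
of $\kk[P]$ at its maximal monomial ideal $\fom$. We write $z^\beta$ for the
monomial of a class $\beta$. The mirror is a formal family
$\foX\to\Spf\widehat{\kk[P]}$, with theta functions
$\vartheta_1,\ldots,\vartheta_n$ and a relative volume form $\Omega$.

A \emph{toric model} $\pi:(Y,D)\to(\oY,\oD)$ presents $Y$ as the blow-up of a
smooth toric surface in $\ell_i\ge0$ general points of each boundary curve
$\oD_i$. Let $E_{ij}$ be the exceptional curves, and put
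$S_{ik}=E_{i1}+\cdots+E_{ik}$. We identify classes on $\oY$ with their
pull-backs, and write $\oP$ for the set of lattice points of the Mori cone of
$\oY$. Let $D^\perp$ be the lattice of classes orthogonal to every $D_i$.

The coefficients of our equations are monomials $w^\beta$ in a second set of
parameters. These are related to the $z^\beta$ by a \emph{mirror map}, built
from a ratio $c(\beta)$ of factorials $s!=\Gamma(1+s)$:
\begin{equation}
\label{eq:mirror map}
\varpi=\sum_\beta c(\beta)w^\beta,\qquad
z^\gamma=w^\gamma\exp\Bigg(\frac1\varpi\sum_\beta
\frac{d}{d\epsilon}c(\beta+\epsilon\gamma)\Big|_{\epsilon=0}\,w^\beta\Bigg).
\end{equation}
Here $\gamma\in H_2(Y,\ZZ)$, and the sums are over $\beta\in D^\perp$ with
$\pi_*\beta\in\oP$. In both theorems below the series have rational
coefficients, and \eqref{eq:mirror map} can be solved uniquely for $w$ in
terms of $z$.

We begin with a triangle of lines in $\oY=\PP^2$. If $H$ is the class of a
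line, each class on $Y$ is uniquely of the form
$\beta=n_0H+\sum_{i}\sum_{k=1}^{\ell_i}n_{ik}(H-S_{ik})$.

\begin{theorem}
\label{thm:triangle}
Let $\oY=\PP^2$, let $\ell_1,\ell_2,\ell_3\ge0$ be arbitrary, and define $w$
by \eqref{eq:mirror map} with
\[
c(\beta)=\frac{(\beta\cdot H)!}{n_0!\,\prod_{i,k}n_{ik}!}.
\]
\begin{enumerate}
\item For every choice of $P$, there are functions
$x_i\equiv\vartheta_i\bmod\fom$ which identify $\foX$ with the hypersurface
\begin{equation}
\label{eq:triangle}
x_1x_2x_3=w^H+\sum_{i=1}^3\sum_{k=1}^{\ell_i}w^{H-S_{ik}}x_i^k .
\end{equation}
The coefficients and $\varpi$ lie in $\widehat{\kk[P]}$. If $G$ is the
right-hand side, then $\varpi\Omega$ is the residue of
$dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3-G)$.
\item If $\sum 1/\ell_i>1$, where $1/0=\infty$, the same holds algebraically
over $\Spec\kk[P]$. In this case $x_i=\vartheta_i$ for all $i$, unless
$(\ell_1,\ell_2,\ell_3)$ is a permutation of $(2,3,3)$, $(2,3,4)$ or
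$(2,3,5)$. For $(2,3,3)$ the only change is that $x_1=\vartheta_1+6z^D$.
\end{enumerate}
\end{theorem}

The cubic surface is the case $(2,2,2)$. In \S5 we invert the mirror map for
all the triples $(2,2,r)$ with $r\ge2$, and $r=2$ gives back the theorem of
\cite{GHKS}. When $\sum1/\ell_i<1$, the boundary is negative definite.

Now let $(Y,D)$ be arbitrary. After blowing up nodes of $D$ it has a toric
model (\cite{GHK11}, Proposition 1.3). The structure constants of the mirror
of the original pair are recovered by pushing forward curve classes. Let
$v_1,\ldots,v_n$ be the primitive generators of the rays of $\oY$. Blowing up
more nodes, we may assume that the fan is \emph{symmetric}, that is,
invariant under $-1$. Then $\oY$ has a ruling with fibre class $L_i$, where
$L_i\cdot\oD_j$ is $1$ if $v_j=\pm v_i$ and $0$ otherwise.

For distinct non-adjacent $i,j$, write $v_i+v_j=av_k+bv_{k+1}$ with
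$a,b\ge0$. Let $\beta_{ij}\in\oP$ be the class of this relation, so that
$\beta_{ij}\cdot\oD_l=\delta_{il}+\delta_{jl}-a\delta_{kl}-b\delta_{k+1,l}$.
The mirror family is also defined over
\[
A=\kk[z^{\pm E_{ij}}][[\oP]],
\]
the formal neighbourhood of what \cite{GHK11} calls the Gross--Siebert locus.
Its structure constants there are the same series as over $\widehat{\kk[P]}$.

\begin{theorem}
\label{thm:general}
Let $(Y,D)$ be a Looijenga pair with a toric model whose fan is symmetric.
Define $w$ by \eqref{eq:mirror map} with
\[
c(\beta)=\prod_{i,j}\binom{\beta\cdot L_i}{\beta\cdot E_{ij}},
\]
and put $f_l(x)=\prod_j(1+w^{-E_{lj}}x)$. There are functions $x_i$, equal to
$\vartheta_i$ on the Gross--Siebert locus, which identify the mirror family
over $\Spf A$ with the formal subscheme of $\AA^n_A$ given by
\begin{equation}
\label{eq:general}
x_ix_j=w^{\beta_{ij}}\,x_k^ax_{k+1}^b\prod_{l=1}^n
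f_l(x_l)^{\beta_{ij}\cdot L_l}
\end{equation}
for all distinct non-adjacent $i,j$. The form $\varpi\Omega$ is the residue
form \eqref{eq:form} of these equations.
\end{theorem}

Equations were previously found for del Pezzo surfaces of degree at least two
by Barrott \cite{B18}. The equation of \cite{GHKS} has been quantized by
Bousseau \cite{Bo23}, and adapted to a three-nodal cubic by Bousseau and
Chattopadhyay \cite{BC26}. Arg\"uz \cite{A21} gives an algorithm for equations
in any dimension, which requires computing a wall structure. Lai and Zhou
\cite{LZ22} identify the mirror of a positive pair with a universal family,
and Mizuno \cite{M26} proves convergence and mock modularity when $D$ is nef
and $D^2=0$. The theorems above assume no positivity of $D$, and we know of no
earlier closed formula in the negative definite case.

Several of the ideas we use are old. The link between blow-ups of a triangle
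and deformations of $x_1x_2x_3=\sum x_i^{\ell_i}$ goes back to Looijenga
\cite{L81}; see Keating \cite{Ke18} for its homological form. The shape of
\eqref{eq:mirror map} is the usual one for toric complete intersections
\cite{Gi98}, \cite{HLY}. That the $z^\beta$ are exponentials of periods is a
principle due to Ruddat and Siebert \cite{RS20}, applied to positive pairs in
\cite{LZ22}. We prove the formal version that we need in \S2.

One natural goal is not reached. Outside the cases in
Theorem~\ref{thm:triangle}(2), we have no closed formula for the theta
functions in terms of the $x_i$; our proofs construct the change of
coordinates order by order. Nor do we claim that the coordinates of
Theorem~\ref{thm:general} extend beyond $\Spf A$.

\section{The charts of the mirror and the scattering diagram}

Fix a toric model, not necessarily with symmetric fan. Order the
$v_i\in M=\ZZ^2$ so that $v_i\wedge v_{i+1}=1$, with indices modulo $n$. Let
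$\rho_i$ be the ray through $v_i$, and $\sigma_i$ the cone spanned by
$v_i,v_{i+1}$. Put
\[
b_i=-\oD_i^2,\qquad t_{ij}=z^{-E_{ij}},\qquad
p_i(X)=\prod_j(1+t_{ij}X),\qquad \Lambda=\kk[t_{ij}^{\pm1}],
\]
so that $v_{i-1}+v_{i+1}=b_iv_i$ and $A=\Lambda[[\oP]]$. Fix an ample class on
$\oY$, taking $H$ if $\oY=\PP^2$. The \emph{order} of $z^\beta$ is the degree
of $\pi_*\beta$, and $J\subset A$ is the ideal of series of positive order.
Curly brackets denote rings of series with finitely many terms of each order.

On $T_i=A\{X_i^{\pm1},X_{i+1}^{\pm1}\}$ we have the form
$\Omega=\dlog X_i\wedge\dlog X_{i+1}$ and the bracket
$\{u,u'\}=du\wedge du'/\Omega$. Write $X^m=X_i^aX_{i+1}^b$ for
$m=av_i+bv_{i+1}$. For $v\in M$, let $\partial_v$ be the derivation with
$\partial_vX^m=(m\wedge v)X^m$. A derivation preserving $\Omega$ is a sum of
multiples of terms $X^m\partial_v$ with $m\wedge v=0$. We call $m$ the
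\emph{direction} of such a term. If $m\ne0$, the term is a multiple of
$\{X^m,\cdot\}$.

\begin{definition}
An \emph{atlas} consists of elements $h_i\in A\{X_i^{\pm1}\}$ with
$h_i\equiv p_i(X_i)\bmod J$, and of $A$-algebra automorphisms $\theta_i$ of
$T_i$ which preserve $\Omega$ and are the identity modulo $J$. Its
\emph{charts} are the rings
\[
R_i=A\{X_{i-1},X_i^{\pm1},X_{i+1}\}/(X_{i-1}X_{i+1}-z^{\oD_i}X_i^{b_i}h_i),
\]
which embed in both $T_{i-1}$ and $T_i$. A \emph{global function} is a
collection $u^{(i)}\in R_i$ with $\theta_i(u^{(i)})=u^{(i+1)}$ in $T_i$.

The atlas is \emph{outgoing}, with \emph{parameters}
$q_i\in z^{\oD_i}(1+J)$ and $s_{ij}\in t_{ij}(1+J)$, if every term of
$\log\theta_i$ has direction in $-\Int\sigma_i$, and
\[
z^{\oD_i}h_i=q_i\,g_i\prod_j(1+s_{ij}X_i),\qquad
g_i\in1+JX_i^{-1}A\{X_i^{-1}\}.
\]
\end{definition}

The monomials $X_i^aX_{i\pm1}^b$ with $b\ge0$ form a topological basis of
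$R_i$. The forms $\Omega$ on $T_{i-1}$ and $T_i$ both come from the residue
form of the hypersurface defining $R_i$. In particular the bracket preserves
$R_i$.

To compare the rings $T_i$ for different $i$, we embed $H_2(\oY,\ZZ)$ in
$\ZZ^n$ by $\ob\mapsto(\ob\cdot\oD_j)_j$. Its image is the kernel of the map
$\ZZ^n\to M$ sending the basis vector $\be_j$ to $v_j$. Put
\[
\Pi=\oP+\NN^n\subset\ZZ^n,\qquad \widehat T=\Lambda[[\Pi]].
\]
An ample divisor on $\oY$ with positive coefficients along $\oD$ defines a
\emph{degree} which is positive on $\Pi\setminus\{0\}$. We write $y^{\ba}$ for
the monomials of $\widehat T$, put $y_j=y^{\be_j}$, and let $\fon$ be the
ideal of series of positive degree. We identify the monomial
$z^{\ob}X_i^aX_{i+1}^b$ of $T_i$ with $y^{\ob+a\be_i+b\be_{i+1}}$.

\begin{definition}
An element of $T_i$ is \emph{planar} if all its exponents lie in $\Pi$. An
atlas is \emph{planar} if all $h_i$ and all $\theta_i(X^m)/X^m$ are planar.
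\end{definition}

A planar $h_i$ lies in $1+\fon$. It defines an automorphism $\tau_i$ of
$\widehat T$, which multiplies $y^{\ba}$ by $h_i^{m\wedge v_i}$, where
$m=\sum a_jv_j$. The same rule turns the expansion of $u\in R_i$ in $T_{i-1}$
into its expansion in $T_i$. Hence one of these expansions is planar if and
only if the other is. In that case we call $u$ planar, and $\tau_i$ takes the
first expansion to the second. For a planar atlas the $\theta_i$ also act on
$\widehat T$, and we define the \emph{monodromy}
\[
\Theta=\theta_n\tau_n\cdots\theta_1\tau_1 .
\]

Let $f_{\rho_i}$ be the function on the ray $\rho_i$ of the canonical
scattering diagram; see \cite{GHKS}, \S2. The \emph{canonical atlas} is
defined by $z^{\oD_i}X_i^{b_i}h_i=z^{D_i}X_i^{-D_i^2}f_{\rho_i}$, with
$\theta_i$ the path ordered product from $\rho_i$ to $\rho_{i+1}$. Let
$\VV_n\subset\AA^n$ be the union of the coordinate planes
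$\AA^2_{x_i,x_{i+1}}$. We use the following results of \cite{GHK11}.

\begin{theorem}[Gross--Hacking--Keel]
\label{thm:GHK}
The canonical atlas is an atlas with the following properties.
\begin{enumerate}
\item Its ring of global functions $R$ is the coordinate ring of the mirror
over $A$. The theta functions $\vartheta_p$, for $p=av_i+bv_{i+1}$ with
$a,b\in\NN$, form a topological basis of $R$. We have $R/JR=\Lambda[\VV_n]$,
with $\vartheta_p$ mapping to $x_i^ax_{i+1}^b$. For $p\ne0$, the expansions of
$\vartheta_p$ have no constant term.
\item It is outgoing, with parameters $q_i=z^{\oD_i}$ and $s_{ij}=t_{ij}$.
\item It is planar, and its monodromy is trivial.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite{GHK11}, Theorems 0.1, 0.2 and 3.8, and the
description of the Gross--Siebert locus in \S3 there. Part (3) is Theorem 3.25
there, which rests on \cite{GPS}. It says that the canonical scattering
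diagram, written in the variables $y$, is the consistent completion of the
incoming rays $(\rho_i,p_i(y_i))$. The uniqueness argument of Kontsevich and
Soibelman \cite{KS06} gives a converse.

\begin{lemma}
\label{lem:unique}
An atlas satisfying (2) and (3) of Theorem~\ref{thm:GHK} is the canonical
atlas.
\end{lemma}

\begin{proof}
Suppose that the $g_i$ and $\log\theta_i$ of two such atlases agree in degrees
less than $d$. In degree $d$, the difference of the two derivations
$\log\Theta$ is then the sum of the differences of the
$(\log g_i)\partial_{v_i}$ and of the $\log\theta_i$. This sum is zero. Its
summands have directions in the disjoint sets $-\RR_{>0}v_i$ and
$-\Int\sigma_i$, so each of them is zero.
\end{proof}

\section{The periods of the mirror and the mirror map}

In this section we show that if the mirror has equations of the form
\eqref{eq:triangle} or \eqref{eq:general}, compatibly with the volume forms,
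then the coefficients are given by the mirror map. We first check that
\eqref{eq:mirror map} makes sense.

In both cases, the argument of each factorial in the numerator of $c$ is the
sum of the corresponding arguments in the denominator, and it is non-negative
when $\pi_*\beta\in\oP$. Hence the coefficients in \eqref{eq:mirror map} are
rational, and the derivative of $c$ at $\beta=0$ vanishes. A class $\beta$
can contribute only if at most one argument in the denominator is negative.

\begin{lemma}
\label{lem:support}
In the setting of Theorem~\ref{thm:general}, the mirror map is an automorphism
of $A$ with $z^\gamma/w^\gamma\in1+J$. In the setting of
Theorem~\ref{thm:triangle}, the sums in \eqref{eq:mirror map} are supported on
the strictly convex cone
\[
\cC=\{\beta\in D^\perp\mid\beta\cdot H\ge0,\quad
\beta\cdot S_{ik}\le k\,\beta\cdot H\text{ for all }i,k\}.
\]
The mirror map thus has a unique inverse with $w^\gamma/z^\gamma$ a series in
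$\kk[[\cC]]$ with constant term $1$.
\end{lemma}

\begin{proof}
Let $\beta$ contribute, and put $m_{ij}=\beta\cdot E_{ij}$. Since
$\beta\in D^\perp$, we have $\sum_jm_{ij}=\beta\cdot\oD_i$. In the first case,
all but one of the $m_{ij}$ satisfy $0\le m_{ij}\le\beta\cdot L_i$, and these
determine the last. So there are finitely many $\beta$ with given
$\pi_*\beta$, and $\pi_*\beta=0$ forces $\beta=0$.

In the second case, put $d=\beta\cdot H=n_0+\sum n_{ik}$, and note that
$m_{ij}=\sum_{l\ge j}n_{il}$. If $n_{il}\ge0$ for all $l>k$, then
$\beta\cdot S_{ik}\le\sum_jm_{ij}=d$. Otherwise the only negative entry is
some $n_{il}$ with $l>k$. For $j\le k$, the number $d-m_{ij}$ is then a sum of
non-negative entries, so $\beta\cdot S_{ik}\le kd$.
\end{proof}

We shall integrate over a torus lying between the $k$-th and the $(k+1)$-st
zero of $p_i$. To do this formally, fix $i$ and $0\le k\le\ell_i$. Let $\nu$
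be the monomial valuation on $\Lambda[X_i^{\pm1}]$, trivial on $\kk$, with
\[
\nu(t_{lj})=j,\qquad \nu(X_i)=-k-\tfrac12 .
\]
Let $\widehat\Lambda\subset\cA$ be the completions of
$\Lambda\subset\Lambda[X_i^{\pm1}]$, and put
\[
\widehat A=\widehat\Lambda[[\oP]],\qquad \cT_\pm=\cA((X_{i\pm1}))[[\oP]].
\]
Thus $T_i\subset\cT_+$ and $T_{i-1}\subset\cT_-$. An element of $\cT_\pm$ is a
\emph{principal unit} if, modulo $J$, it is a power series in $X_{i\pm1}$
whose constant coefficient $u_0$ has $\nu(u_0-1)>0$. The logarithm is a
homomorphism on principal units.

We write $\langle u\rangle\in\widehat A$ for the constant term of $u$ in both
variables. It is the residue of $u\Omega$, and residues are unchanged by
substitutions which are the identity modulo $J$. For $u\in R_i$, the constant
terms in $T_{i-1}$ and $T_i$ agree.

For the rest of this section we let $w^\gamma=z^\gamma\chi(\gamma)$, where
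$\chi$ is any homomorphism to the principal units of $\widehat A$ for which
the coefficients of \eqref{eq:triangle} lie in $A$. In the case of
\eqref{eq:general} we take $\chi$ with values in $1+J$. Every series in
$\kk[[\cC]]$ converges in $\widehat A$ at such a $w$. Indeed, for
$\beta\in\cC$ with $\beta\cdot H=d$,
\[
\nu(z^{\beta-dH})=\sum_l\Big((\ell_l+1)d-\sum_{j=1}^{\ell_l}\beta\cdot S_{lj}\Big).
\]
For fixed $d$ this tends to infinity with $\beta$, and it is positive if
$d=0$ and $\beta\ne0$. We write $\mu^\gamma(w)$ for the value of the
right-hand side of the second formula in \eqref{eq:mirror map}.

The two systems of equations can be treated together. For
$\ob\in H_2(\oY,\ZZ)$, put $x^{\ob}=\prod x_j^{\ob\cdot\oD_j}$, and let
$\Psi^{\ob}$ be $G^{\ob\cdot H}$ or $w^{\ob}\prod_lf_l(x_l)^{\ob\cdot L_l}$
respectively. The equations are then instances of
\begin{equation}
\label{eq:unified}
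x^{\ob}=\Psi^{\ob}(x).
\end{equation}
For $\ob\in\oP$, the multinomial and binomial theorems give
\begin{equation}
\label{eq:expand}
\Psi^{\ob}/x^{\ob}=\sum_{\pi_*\beta=\ob}c(\beta)\,w^\beta\prod_jx_j^{-\beta\cdot D_j}.
\end{equation}

For $j\ne i,i+1$, write $v_j=av_i+bv_{i+1}$ and put
$\beta_j=\be_j-a\be_i-b\be_{i+1}$. These classes form a basis of
$H_2(\oY,\ZZ)$. They lie in $\oP\setminus\{0\}$, by convexity of the support
functions of nef divisors. So \eqref{eq:unified} amounts to
\begin{equation}
\label{eq:fixed point}
x_j=\Phi_j(x):=\Psi^{\beta_j}(x)\,x_i^ax_{i+1}^b,\qquad j\ne i,i+1.
\end{equation}
The $\Phi_j$ have coefficients in $J$, so these equations determine the other
$x_j$ from $x_i$ and $x_{i+1}$. The \emph{residue form} is
\begin{equation}
\label{eq:form}
\Omega_w=\frac{\dlog x_i\wedge\dlog x_{i+1}}{\Delta_i},\qquad
\Delta_i=\det\Big(\delta_{jl}-\frac{\partial\Phi_j}{\partial x_l}\Big)_{j,l\ne i,i+1}.
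\end{equation}
On solutions of \eqref{eq:unified} we have
$\Delta_i=\det(\delta_{jl}-x_l\,\partial\log\Psi^{\beta_j}/\partial x_l)$.
Hence $\Omega_w$ is the quotient of $\bigwedge_j\dlog x_j$ by
$\bigwedge\dlog(x^{\ob}/\Psi^{\ob})$, with $\ob$ running through a basis of
$H_2(\oY,\ZZ)$ oriented compatibly with $\ZZ^n$ and $M$. In particular it does
not depend on $i$. For a triangle it is the residue in
Theorem~\ref{thm:triangle}.

\begin{definition}
A \emph{solution} in a chart $R_i$ is an $n$-tuple of non-zero elements
$x_j\in R_i$ which satisfy \eqref{eq:unified} in the fraction field, with
$x_j\equiv X_j\bmod J$ for $j=i-1,i,i+1$. It is \emph{symplectic} if
$\Omega_w=\lambda\Omega$ for some $\lambda\in A$.
\end{definition}

\begin{lemma}
\label{lem:good}
Let $x$ be a symplectic solution in $R_i$. Then $\lambda=\varpi$. Let $\phi$
be a power series in the $x_j$, $j\ne i,i+1$, whose coefficients are elements
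of $\cT_+$ written in the variables $x_i,x_{i+1}$. Then
\begin{equation}
\label{eq:good}
\varpi\,\langle\phi(x)\rangle=\sum_{\ob\in\sum\NN\beta_j}
\CT\big(\phi\,\Psi^{\ob}/x^{\ob}\big),
\end{equation}
where $\CT$ is the constant term in $n$ independent variables $x_j$. In
particular, for $a_j\ge0$,
\begin{equation}
\label{eq:moments}
\varpi\,\Big\langle\prod x_j^{a_j}\Big\rangle=
\sum_{\beta\cdot D_j=a_j,\ \pi_*\beta\in\oP}c(\beta)\,w^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Computing the residue of $\phi\,\Omega_w$ in the coordinates $x_i,x_{i+1}$
shows that $\lambda\langle\phi(x)\rangle$ is the constant term of
$\phi/\Delta_i$ in these two variables. Good's form of Lagrange inversion
\cite{Go60} states that, at the solution of \eqref{eq:fixed point},
\[
\phi/\Delta_i=\sum_{r_j\ge0}\Big(\text{coefficient of }\prod x_j^{r_j}
\text{ in }\phi\prod\Phi_j^{r_j}\Big),
\]
with all products over $j\ne i,i+1$. This is \eqref{eq:good}, with $\lambda$
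in place of $\varpi$.

Now use \eqref{eq:expand}. If $c(\beta)\ne0$, then all
$\beta\cdot E_{jl}\ge0$. If moreover all $\beta\cdot D_j\ge0$, then
$\pi_*\beta=\sum_{j\ne i,i+1}(\beta\cdot\oD_j)\beta_j$ lies in the range of
summation. This gives \eqref{eq:moments}, again with $\lambda$ in place of
$\varpi$. Taking all $a_j=0$ shows that $\lambda=\varpi$.
\end{proof}

Let $x_1,\ldots,x_n$ be global functions of an outgoing atlas which form a
solution in every chart. Put
\[
\kappa_j=\big\langle\log(x_j^{(j)}/X_j)\big\rangle\in J .
\]
The $\theta_l$ preserve constant terms, and $\log(\theta_l(X^m)/X^m)$ has no
constant term because the atlas is outgoing. So $\kappa_j$ can equally be
computed from $x_j^{(j-1)}$ in $T_{j-1}$, or from $x_j^{(j+1)}$ in $T_j$. We
say that $x$ is \emph{normalized} if all $\kappa_j$ vanish.

\begin{lemma}
\label{lem:period}
If $x$ is normalized, then, computed in the chart $R_i$,
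\[
u=\frac{x_{i-1}x_{i+1}}{q_is_{i1}\cdots s_{ik}\,x_i^{b_i+k}}
\]
is a principal unit of $\cT_+$, and $\langle\log u\rangle=0$.
\end{lemma}

\begin{proof}
The equation of the chart gives
\[
u=\frac{x_{i-1}}{X_{i-1}}\cdot\frac{x_{i+1}}{X_{i+1}}\cdot
\Big(\frac{X_i}{x_i}\Big)^{b_i+k}\cdot g_i\cdot
\prod_{j\le k}\big(1+(s_{ij}X_i)^{-1}\big)\prod_{j>k}(1+s_{ij}X_i).
\]
Each factor after the first is a principal unit whose logarithm has constant
term zero. For the first factor we know this in $\cT_-$, and must transfer it
to $\cT_+$.

By \eqref{eq:unified} we have $x_{i-1}x_{i+1}\in z^{\oD_i}R_i$. As $x_{i+1}$
is a unit of $T_i$, the expansion of $x_{i-1}$ in $T_i$ is divisible by
$z^{\oD_i}$. Hence
\[
x_{i-1}=\sum_{r\ge1}\alpha_rX_{i-1}^r+z^{\oD_i}\sum_{r\ge0}\alpha'_rX_{i+1}^r,
\]
with $\alpha_r,\alpha'_r\in A\{X_i^{\pm1}\}$ and $\alpha_1\equiv1\bmod J$.
Since $h_i$ is invertible in $\cA[[\oP]]$, the quotient
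\[
\frac{x_{i-1}}{X_{i-1}}=\sum_{r\ge1}\alpha_rX_{i-1}^{r-1}
+X_i^{-b_i}h_i^{-1}\sum_{r\ge0}\alpha'_rX_{i+1}^{r+1}
\]
lies in the ring
$\cB=\cA[[\oP]][[X_{i-1},X_{i+1}]]/(X_{i-1}X_{i+1}-z^{\oD_i}X_i^{b_i}h_i)$.
It is congruent to $1$ modulo $(J,X_{i-1},X_{i+1})$, so it has a logarithm in
$\cB$. Now $\cB$ maps to both $\cT_-$ and $\cT_+$, and the two images of an
element have the same constant term. For our logarithm this constant term is
$\kappa_{i-1}=0$.
\end{proof}

\begin{proposition}
\label{prop:mirror map}
Suppose that normalized global functions of an outgoing atlas form a
symplectic solution in every chart. Then for all $i$ and $0\le k\le\ell_i$,
\[
q_is_{i1}\cdots s_{ik}=\mu^\gamma(w),\qquad\gamma=\oD_i-S_{ik}.
\]
\end{proposition}

\begin{proof}
Put $V=\Psi^{\oD_i}/(w^\gamma x_i^k)$. By Lemma~\ref{lem:period} and
\eqref{eq:unified},
\[
\log(q_is_{i1}\cdots s_{ik}/w^\gamma)=\langle\log V\rangle .
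\]
We apply \eqref{eq:good} to $\phi=\log V$, which is the derivative of
$V^\epsilon$ at $\epsilon=0$. We claim that
\begin{equation}
\label{eq:deformed}
V^\epsilon\,\Psi^{\ob}/x^{\ob}=\sum_{\pi_*\beta=\ob}
c(\beta+\epsilon\gamma)\,w^\beta\prod_jx_j^{-\beta\cdot D_j}.
\end{equation}
For a triangle, this is the multinomial expansion of
$G^{\ob\cdot H+\epsilon}$ about the term $w^\gamma x_i^k$. In the other case
we expand each factor $1+\xi$ of $f_l$ separately, where
$\xi=w^{-E_{lj}}x_l$. Put $N=\ob\cdot L_l$. If $l=i$ and $j\le k$, the factor
contributes
\[
\xi^N(1+\xi^{-1})^{N+\epsilon}=\sum_{m\in\ZZ}\binom{N+\epsilon}{m+\epsilon}\xi^m.
\]
Otherwise it contributes
$\sum_m\binom{N+\epsilon\,\gamma\cdot L_l}{m}\xi^m$. Since
$\gamma\cdot E_{lj}$ is $1$ in the first case and $0$ in the second,
\eqref{eq:deformed} follows.

The constant term of \eqref{eq:deformed} is the part with $\beta\in D^\perp$.
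If such a $\beta$ has $c(\beta+\epsilon\gamma)\not\equiv0$, then
$\beta\cdot\oD_l=\sum_j\beta\cdot E_{lj}\ge0$ for all $l\ne i$, so
$\pi_*\beta\in\sum\NN\beta_j$. Thus \eqref{eq:good} produces exactly the sum
in \eqref{eq:mirror map}.
\end{proof}

\section{The derivation of the equation for a triangle}

Let $\oY=\PP^2$, so that $J=(z^H)$ and $b_i=-1$. We work with the canonical
atlas. Give $z^\beta$ the \emph{weight} $(\beta\cdot D_j)_j\in\ZZ^3$, and give
$X_j$ and $x_j$ the weight $\be_j$. Call a series \emph{admissible} if it is
homogeneous and every class $\beta$ occurring in it is the class of an
effective divisor, possibly zero. A global function is admissible if its
expansions in the $T_i$ are.

The functions on the rays of the canonical scattering diagram are admissible
of weight zero, since they count curves with prescribed contact orders along
$D$. The equations of the charts are admissible too. Hence so are the theta
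functions, which are built from these by broken lines.

\begin{lemma}
\label{lem:admissible}
Let $u_p\in R$ be admissible elements with $u_p\equiv\vartheta_p\bmod J$. Then
every admissible $u\in R$ is $\sum\alpha_pu_p$, with admissible $\alpha_p\in A$
and with all terms of the same weight as $u$.
\end{lemma}

\begin{proof}
The $u_p$ form a topological basis of $R$. Let $d$ be the lowest order
occurring in any $\alpha_p$. For $p\in\sigma_i$, the order $d$ part of
$\alpha_p$ is the coefficient of $X^p$ in the order $d$ part of $u\in T_i$. So
it is admissible of the right weight. Subtract these terms and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}(1)]
Apply the lemma to $u=\vartheta_1\vartheta_2\vartheta_3$, with the monomials
$\vartheta_i^a\vartheta_{i+1}^b$ as the $u_p$. We obtain
$R=A\{x_1,x_2,x_3\}/(F)$, where $x_i=\vartheta_i$, the series $F$ is
admissible, and $F\equiv x_1x_2x_3\bmod J$.

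On each chart, both $\Omega$ and the residue of
$dx_1\wedge dx_2\wedge dx_3/F$ generate the relative dualizing sheaf. Their
ratio is therefore a global function. In $T_i$ it equals
$\{x_i,x_{i+1}\}/(\partial F/\partial x_{i+2})$, so it is admissible of weight
zero and congruent to $1$ modulo $J$. Multiplying $F$ by an admissible lift of
this ratio, we arrange that
\begin{equation}
\label{eq:residue}
\Omega=\Res\,dx_1\wedge dx_2\wedge dx_3/F.
\end{equation}

Let $-z^HG_1$ be the part of $F$ of order one. In $R_i$, modulo
$J^2+J\cdot(X_{i-1},X_{i+1})$, we have
$x_1x_2x_3\equiv X_1X_2X_3\equiv z^Hp_i(X_i)$. Hence
\begin{equation}
\label{eq:first order}
G_1\text{ restricts to }p_i(x_i)\text{ on the }x_i\text{-axis.}
\end{equation}

We now change coordinates by admissible substitutions which are the identity
modulo $J$. After each substitution we divide $F$ by the Jacobian determinant,
so that \eqref{eq:residue} continues to hold. Call the monomials $x_1x_2x_3$
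and $x_i^k$, $0\le k\le\ell_i$, \emph{allowed}. Suppose that only allowed
monomials occur in $F$ in orders less than $d$, where $d\ge1$. We remove the
other terms of order $d$ in two steps.

First consider a term $\alpha z^\beta x_i^k$ with $\alpha\in\kk$ and
$k>\ell_i$. By \eqref{eq:first order} we have $d\ge2$. Homogeneity gives
$\beta\cdot D_i=1-k\le0$. If $\ell_i$ were zero we would have
$\beta\cdot D_i=d>0$. So $k\ge2$ and $\beta\cdot D_i<0$, which implies that
$\beta-D_i$ is effective. Thus
\[
\varphi=-\alpha z^{\beta-D_i}x_i^{k-\ell_i}
\]
is admissible, of weight zero and order $d-1$. Substitute
$x_{i+1}\mapsto x_{i+1}(1+\varphi)$. After division by the Jacobian, a term of
$F$ of degree $a$ in $x_{i+1}$ has been multiplied by $(1+\varphi)^{a-1}$. So
$x_1x_2x_3$ is unchanged, and the change in $F$ has order at least $d$ and is
divisible by $x_i$. In order $d$, the pure powers of $x_i$ change by
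$\varphi z^Hp_i(x_i)$, whose leading term is $-\alpha z^\beta x_i^k$.
Descending on $k$, we remove all such terms for each $i$.

Next consider a term $\alpha z^\beta x_1^{a_1}x_2^{a_2}x_3^{a_3}$ which
involves at least two variables and is not allowed. There is an index $j$ such
that $a_j\ne1$ and the other two exponents are positive. Substitute
\[
x_j\mapsto x_j+\frac{\alpha}{a_j-1}\,z^\beta x_j\prod_lx_l^{a_l-1}.
\]
Allowing for the Jacobian, this removes the term and makes no other change in
orders at most $d$.

In the limit, only allowed monomials occur. Let $\lambda\in1+J$ be the
coefficient of $x_1x_2x_3$. Then $F=\lambda(x_1x_2x_3-G)$ with
$G=a_0+\sum a_{ik}x_i^k$, and the residue form of $x_1x_2x_3-G$ is
$\lambda\Omega$. The $\kappa_i$ are admissible of weight zero. Replacing $x_i$
by $e^{-\kappa_i}x_i$ preserves the shape of the equation and its residue
form, and makes $x$ normalized.

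Define $w$ by $w^H=a_0$ and $w^{H-S_{ik}}=a_{ik}$. By \eqref{eq:first order},
modulo $J$ the quotient $a_0/z^H$ is $1$ and $a_{ik}/z^H$ is the $k$-th
elementary symmetric function of the $t_{ij}$. So all the $w^\gamma/z^\gamma$
are principal units, and \S2 applies. Lemma~\ref{lem:good} gives
$\lambda=\varpi$. Proposition~\ref{prop:mirror map} and
Theorem~\ref{thm:GHK}(2) give $z^\gamma=\mu^\gamma(w)$ for the classes
$\gamma=H-S_{ik}$, $k\ge0$, and hence for all $\gamma$. Evaluation at $w$ is a
continuous homomorphism $\kk[[\cC]]\to\widehat A$. Composing it with the
inverse mirror map shows that $w$ is the series of Lemma~\ref{lem:support}.

Finally, an admissible series has only classes in $P$, and at most one
monomial for each class. So $G$, $\varpi$ and the $x_i$ are defined over
$\widehat{\kk[P]}$, where they satisfy the same identities. They give a
morphism from $\foX$ to the hypersurface \eqref{eq:triangle}. Both families
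are flat and the morphism is the identity on the closed fibre $\VV_3$, so it
is an isomorphism.
\end{proof}

\section{The derivation of the equations in general}

For large $n$ the mirror is not a complete intersection, and we argue in the
opposite direction. We start from the equations, build an atlas from them, and
recognize it by Lemma~\ref{lem:unique}. Assume that the fan is symmetric, and
define $w$ by $\mu^\gamma(w)=z^\gamma$.

Call a solution in $R_i$ \emph{planar} if $h_i$ is planar and the expansion of
each $x_j$ in $T_i$ lies in $y_j(1+\fon)$. Applying $\tau_i^{-1}$ shows that
the same then holds in $T_{i-1}$. We shall modify solutions by three kinds of
substitution.
\begin{itemize}
\item[(A)] For planar $\varphi\in JR_i$, the automorphism of $R_i$ which fixes
$X_i$ and sends $X_{i\pm1}$ to $X_{i\pm1}e^{\pm\varphi}$.
\item[(B)] For planar $\varphi\in JA\{X_i^{\pm1}\}$, multiplication of one of
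$X_{i-1},X_i,X_{i+1}$ by $e^\varphi$. This is an isomorphism onto a chart with
a new planar $h_i$. For $X_{i\pm1}$, it preserves $\Omega$ and replaces $h_i$
by $h_ie^{-\varphi}$.
\item[(C)] For planar $\varphi\in JR_i$, the automorphism
$\exp\{\varphi,\cdot\}$ of $R_i$. It preserves $\Omega$.
\end{itemize}
Each of these multiplies the variables of $T_i$ by planar elements of
$1+JT_i$. So each takes planar solutions to planar solutions.

\begin{lemma}
\label{lem:local}
For each $i$ there is a chart $R_i$ with a planar symplectic solution, such
that
\[
h_i=u_i\prod_j(1+s_{ij}X_i),
\]
where $s_{ij}\in t_{ij}(1+J)$ and $u_i\in1+JA\{X_i^{\pm1}\}$ is planar.
\end{lemma}

\begin{proof}
Start with $z^{\oD_i}h_i=w^{\oD_i}f_i(X_i)$. Let $i'$ be the index with
$v_{i'}=-v_i$. It is distinct from $i-1,i,i+1$, and
$\Psi^{\oD_i}=w^{\oD_i}f_i(x_i)f_{i'}(x_{i'})$. For $j\ne i-1,i,i+1$, choose
the sign so that $v_j=av_i+bv_{i\pm1}$ with $b\ge0$, and put
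$\beta'_j=\be_j-a\be_i-b\be_{i\pm1}\in\oP\setminus\{0\}$. The system
\begin{equation}
\label{eq:local system}
\begin{gathered}
x_i=X_i,\qquad x_{i+1}=X_{i+1},\qquad x_{i-1}=X_{i-1}f_{i'}(x_{i'}),\\
x_j=\Psi^{\beta'_j}(x)\,x_i^ax_{i\pm1}^b
\end{gathered}
\end{equation}
can be solved in $R_i$ by iteration, with $x_j\in JR_i$ for
$j\ne i-1,i,i+1$. Then \eqref{eq:unified} holds for $\oD_i$ and the
$\beta'_j$. These form a basis of $H_2(\oY,\ZZ)$, so we have a solution. In
$T_i$, equation \eqref{eq:fixed point} reads
\[
x_j=y_j\,(w^{\beta_j}/z^{\beta_j})\prod_lf_l(x_l)^{\beta_j\cdot L_l}.
\]
Solving this by iteration shows that the solution is planar.

We have $\Omega_w=\lambda\Omega$ with $\lambda=\Delta_i^{-1}$, and the
expression for $\Delta_i$ following \eqref{eq:form} shows that $\lambda$ is
planar. We claim that $\lambda\in1+JR_i$. The entries of the matrix in
\eqref{eq:form} are
\[
\delta_{jl}-(\beta_j\cdot L_l)\,x_j\,f_l'(x_l)/f_l(x_l),\qquad j,l\ne i,i+1,
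\]
and $f_l(x_l)$ is a unit of $R_i$ unless $l=i-1$. Now
$\oD_i\cdot L_{i-1}=0$. Since $\beta_{i-1}=\oD_i$, the row $j=i-1$ has entries
in $R_i$ and diagonal entry $1$. For the other rows,
$\beta_j-\beta'_j$ is a multiple of $\oD_i$. So \eqref{eq:local system} shows
that $x_j\in f_{i-1}(x_{i-1})JR_i$ whenever $\beta_j\cdot L_{i-1}\ne0$. These
rows therefore agree with the identity matrix modulo $JR_i$, which proves the
claim.

It remains to make $\lambda$ constant, which we do by a formal version of
Moser's argument. If $\varphi$ is a multiple of $X_i^aX_{i\pm1}^b$, then
substitution (A) multiplies $\Omega$ by $1\pm b\varphi$. Order by order, we
can thus remove from $\lambda$ all terms with $b\ge1$. This leaves
$\lambda=\sum\lambda_aX_i^a$. Put
\[
X'=X_i\exp\Big(\sum_{a\ne0}\frac{\lambda_a}{a\lambda_0}X_i^a\Big).
\]
Then $\lambda\dlog X_i=\lambda_0\dlog X'$. Using $X'$ in place of $X_i$ is a
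substitution of type (B), and it makes the solution symplectic.

As a series in $X'$, the factor $1+w^{-E_{ij}}X_i$ of $h_i$ is congruent to
$1+t_{ij}X'$ modulo $J$. It vanishes at the value of $X'$ corresponding to
$X_i=-w^{E_{ij}}$, which we call $-1/s_{ij}$. So it is $1+s_{ij}X'$ times an
element of $1+JA\{X'^{\pm1}\}$. That element is planar, because $1+s_{ij}X'$
is a unit of $\widehat T$. This gives the stated form of $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose charts and solutions $x^{(i)}$ as in Lemma~\ref{lem:local}. There is a
unique automorphism $\theta_i$ of $T_i$ taking $x_j^{(i)}$ to $x_j^{(i+1)}$
for $j=i,i+1$. By \eqref{eq:fixed point} it does so for all $j$. It preserves
$\Omega$, since $\Omega_w=\varpi\Omega$ in every chart by
Lemma~\ref{lem:good}. We thus have a planar atlas on which the $x_j$ are
global functions.

We next make this atlas outgoing. A substitution in the chart $R_i$ which
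preserves $\Omega$ induces automorphisms $\psi_-$ of $T_{i-1}$ and $\psi_+$ of
$T_i$. It replaces $\theta_{i-1}$ by $\psi_-\theta_{i-1}$, and $\theta_i$ by
$\theta_i\psi_+^{-1}$. Suppose that in orders less than $d$, no $\log u_i$
contains a positive power of $X_i$, and all terms of each $\log\theta_i$ have
direction in $-\Int\sigma_i$.

First apply (B) to $X_{i+1}$ in each chart $R_i$, to remove the positive
powers of $X_i$ of order $d$ from $\log u_i$. Now consider a term of order $d$
in $\log\theta_i$ whose direction $m=av_i+bv_{i+1}$ is not in
$-\Int\sigma_i$.
\begin{enumerate}
\item If $b>0$, the term is $\{\varphi,\cdot\}$ for a planar multiple
$\varphi\in R_i$ of $X_i^aX_{i+1}^b$. Remove it by (C) in $R_i$. In $T_{i-1}$
the element $\varphi$ has order greater than $d$, so $\theta_{i-1}$ does not
change in order $d$. If $a>0$, do the same in $R_{i+1}$.
\item If $b=0$ and $a<0$, the term is a multiple of $X_i^a\partial_{v_i}$.
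Remove it by applying (B) to $X_{i+1}$ in $R_i$. This leaves $\theta_{i-1}$
unchanged, and adds a multiple of $X_i^a$ to $\log u_i$. If $a=0$ and $b<0$,
apply (B) to $X_i$ in $R_{i+1}$ instead.
\item If $m=0$, the term is a combination of $\partial_{v_i}$ and
$\partial_{v_{i+1}}$. Remove the two parts as in (2). This adds constants to
$\log u_i$ and $\log u_{i+1}$.
\end{enumerate}
These finitely many steps establish the hypothesis in order $d$. In the limit
the atlas is outgoing, with the constant term of $\log u_i$ absorbed into
$q_i$. Now substitute $X_j\mapsto e^{-\kappa_j}X_j$ in all charts. The atlas
stays planar and outgoing, and $x$ becomes normalized.

By Proposition~\ref{prop:mirror map} and the definition of $w$, we have
$q_is_{i1}\cdots s_{ik}=z^{\oD_i-S_{ik}}$ for all $k\ge0$. Hence
$q_i=z^{\oD_i}$ and $s_{ij}=t_{ij}$. The monodromy $\Theta$ fixes the
expansion of each $x_j^{(1)}$ in $T_n$, since $x_j$ is a global function. This
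expansion lies in $y_j(1+\fon)$, so the part of lowest degree of $\log\Theta$
annihilates every $y_j$. Therefore $\Theta$ is trivial. By
Lemma~\ref{lem:unique}, our atlas is the canonical one.

We have found elements $x_j\in R$ which satisfy \eqref{eq:general}, with
$x_j\equiv\vartheta_j\bmod J$ and $\Omega_w=\varpi\Omega$. The right-hand
sides of \eqref{eq:general} have coefficients in $J$. So the quotient of
$A\{x_1,\ldots,x_n\}$ by these equations is topologically spanned by the
monomials $x_i^ax_{i+1}^b$. By Theorem~\ref{thm:GHK}(1), these monomials map
to a topological basis of $R$. The quotient is therefore isomorphic to $R$.
\end{proof}

\begin{example}
Take $\oY=\PP^1\times\PP^1$ and all $\ell_i=1$, so that $Y$ is a quartic del
Pezzo surface. Write $E_i=E_{i1}$. The first equation is
\[
x_1x_3=w^{\oD_2}(1+w^{-E_2}x_2)(1+w^{-E_4}x_4),
\]
and the second is obtained by shifting the indices. Put
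$u=w^{\oD_2-E_1-E_3}$ and $v=w^{\oD_1-E_2-E_4}$. Only the powers of $uv$
contribute to \eqref{eq:mirror map}, and summing the series gives
\[
\varpi=\frac1{1-uv},\qquad z^{-E_i}=(1-uv)\,w^{-E_i},\qquad
z^{\oD_i}=\frac{w^{\oD_i}}{(1-uv)^2}.
\]
In particular $u=z^{\oD_2-E_1-E_3}$ and $v=z^{\oD_1-E_2-E_4}$. Eliminate
$x_2x_4$ from the first equation and put $x_i'=x_i-uv\,z^{E_i}$. All
denominators cancel, leaving
\[
x_1'x_3'=z^{D_2}x_2'+z^{D_4}x_4'+z^{\oD_2}(1+v+uv).
\]
\end{example}

\section{The comparison with theta functions}

We return to triangles, with the coordinates $x_i$ of \S3, and assume that
$\sum1/\ell_i>1$. Then some divisor with positive coefficients along $D$ meets
every $D_j$ positively: take $\sum D_i/\ell_i$, or $D+sD_i$ with $s$ large if
$\ell_i=0$. By the Hodge index theorem and adjunction, a curve orthogonal to
this divisor is a $(-2)$-curve disjoint from $D$. There are none, as the
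points are general. So the divisor is ample.

It follows that an admissible series in the $x_i$, or in the $\vartheta_p$,
has only finitely many terms. It also follows that the only effective class in
$D^\perp$ is zero, so that $\varpi=1$. If $\ell_j\ge2$, every class in the
coefficient $w^{D_j}$ of $x_j^{\ell_j}$ is negative on $D_j$, and is therefore
$D_j$ plus an effective class in $D^\perp$. With \eqref{eq:first order} this
gives
\begin{equation}
\label{eq:top}
w^{D_j}=z^{D_j}\quad\text{if }\ell_j\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:triangle}(2)]
The mirror over $\Spec\kk[P]$ has coordinate ring
$\bigoplus\kk[P]\vartheta_p$. By Lemma~\ref{lem:admissible} and the finiteness
just noted, the monomials $x_i^ax_{i+1}^b$ form another $\kk[P]$-basis of this
ring, and $G$ has coefficients in $\kk[P]$. This proves the algebraic
statement.

Expand $x_i$ in theta functions, and suppose that $z^\beta\vartheta_p$ occurs
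with $p\ne0,v_i$. By homogeneity, $\beta\cdot D_j\le\delta_{ij}$ for all $j$,
and one of these numbers is negative. An effective class which is negative on
$D_j$ stays effective when $D_j$ is subtracted, and this lowers its
intersection numbers with the other two components by one. We can therefore
subtract each of the three components in turn. So $\beta-D$ is effective.

If $N=\sum r_jD_j$ is nef with all $r_j\ge0$, we deduce that
\[
N\cdot D\le N\cdot\beta\le\max r_j-\min r_j .
\]
Up to permutation, the triples other than $(2,3,4)$ and $(2,3,5)$ fall into
three cases: $\ell_3\le1$, or $\ell_1=\ell_2=2\le\ell_3$, or $(2,3,3)$. Take
$N=D_3$, $N=D_1+D_2$ or $N=D$ respectively. Then $N\cdot D$ is $3-\ell_3$, $2$
or $1$, and the inequality fails each time. Hence only $\vartheta_i$ and $1$
occur in $x_i$. The coefficient of $\vartheta_i$ has weight zero, so it is
$1$. As $\langle\vartheta_i\rangle=0$, we get
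$x_i=\vartheta_i+\langle x_i\rangle$.

We compute $\langle x_i\rangle$ by \eqref{eq:moments}. A contributing class
has non-negative $n_0$ and $n_{jk}$, with sum $d\ge1$, and
$\sum_kk\,n_{jk}=d-\delta_{ij}$. Thus
\begin{equation}
\label{eq:ceil}
d\ge\sum_j\Big\lceil\frac{d-\delta_{ij}}{\ell_j}\Big\rceil ,
\end{equation}
where $0/0$ is read as $0$.

Suppose $\ell_3\le1$. The third summand is at least $d-\delta_{i3}$, and each
other summand with $j\ne i$ is at least $1$. So \eqref{eq:ceil} fails. Suppose
$\ell_1=\ell_2=2$. The first two summands add up to at least $d$, so the third
must vanish. This forces $i=3$ and $d=1$, for which \eqref{eq:ceil} fails as
well. For $(2,3,3)$, the inequality gives $d\le6/\ell_i$, and its only
solution is $i=1$, $d=3$. Then $n_{12}=n_{23}=n_{33}=1$, so $\beta=D$ and
$\langle x_1\rangle=6w^D$. This equals $6z^D$ by \eqref{eq:top}.
\end{proof}

We finish by inverting the mirror map for the triples $(2,2,r)$. Here
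$|D_1+D_2|$ is a conic bundle. Apart from $D_1+D_2$, it has $r+2$ reducible
fibres $C_j+C'_j$. For the $C_j$ we may take the $r$ curves $E_{3j}$ and the
two curves $H-E_{11}-E_{2b}$. The answer is a multiplicative analogue of the
classical formula for the deformation of a $D_{r+2}$ singularity; compare
\cite{KM92}.

\begin{theorem}
\label{thm:D}
For $(\ell_1,\ell_2,\ell_3)=(2,2,r)$ with $r\ge2$, the mirror over
$\Spec\kk[P]$ has the equation
\begin{align*}
\vartheta_1\vartheta_2\vartheta_3={}&z^{D_1}\vartheta_1^2+z^{D_2}\vartheta_2^2
+\sum_Cz^{(C+D_3-D_2)/2}\,\vartheta_1+\sum_Cz^{(C+D_3-D_1)/2}\,\vartheta_2\\
&+z^{D_3}\left[\frac{\prod_{j=1}^{r+2}(\vartheta_3+z^{C_j}+z^{C'_j})}
{\vartheta_3^2-4z^{D_1+D_2}}\right]_+ .
\end{align*}
Here $[\ \cdot\ ]_+$ is the polynomial part in $\vartheta_3$. Each sum is over
the divisors $C$, made up of one component of each fibre $C_j+C'_j$, for which
the exponent is an integral class.
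\end{theorem}

\begin{proof}
By Theorem~\ref{thm:triangle} and \eqref{eq:top}, the equation is $F=0$ with
\[
F=\vartheta_1\vartheta_2\vartheta_3-z^{D_1}\vartheta_1^2-z^{D_2}\vartheta_2^2
-a_1\vartheta_1-a_2\vartheta_2-g(\vartheta_3),
\]
where $g$ has degree $r$ and leading coefficient $z^{D_3}$. Put
$Q=z^{D_1+D_2}$. The fibre $\vartheta_3=s$ is a conic, with discriminant
\[
\delta(s)=(s^2-4Q)\,g(s)+a_1a_2s+z^{D_2}a_1^2+z^{D_1}a_2^2 .
\]
We shall find the roots of $\delta$.

Consider a term $z^\beta X_3^aX_j^b$ of $\vartheta_3\in R_3$, with $j\ne3$ and
$b\ge0$. It has $\beta\cdot(D_1+D_2)=-b$, so $b=0$ since $D_1+D_2$ is nef. If
$a\ge1$, then $\beta$ is non-positive on every component of $D$, so $\beta=0$.
Hence $\vartheta_3=X_3+\sum_{a\le0}\alpha_aX_3^a$.

The constant term $\langle\vartheta_3^k\rangle$ is $k\alpha_{1-k}$ plus a
polynomial in $\alpha_0,\ldots,\alpha_{2-k}$. So these constant terms
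determine $\vartheta_3$. We compute them by \eqref{eq:moments}. A contributing
class with $\beta\cdot H=d$ has $n_{11}+2n_{12}=n_{21}+2n_{22}=d$. This forces
$n_{12}=n_{22}=d/2$, with all other entries zero, and then $d=k$. So
$\langle\vartheta_3^k\rangle$ is $\binom{k}{k/2}Q^{k/2}$ for $k$ even and $0$
for $k$ odd. Therefore
\[
\vartheta_3=X_3+QX_3^{-1}.
\]

The derivation $\{\vartheta_3,\cdot\}$ now vanishes at the point $X_1=X_2=0$,
$X_3=-z^{E_{3j}}$ of the chart $R_3$. By \eqref{eq:residue} we have
$\partial F/\partial\vartheta_1=\{\vartheta_2,\vartheta_3\}$ and
$\partial F/\partial\vartheta_2=\{\vartheta_3,\vartheta_1\}$, so the conic
through this point is singular. Thus $\delta(-z^{C_j}-z^{C'_j})=0$ for
$C_j=E_{3j}$.

The quadratic transformation centred at the images of $E_{11},E_{2b},E_{31}$
gives another toric model of the same type, in which $H-E_{11}-E_{2b}$ is an
exceptional curve meeting $D_3$. The relation among the theta functions does
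not depend on the model. So the remaining two fibres also give roots, and
\[
\delta(s)=z^{D_3}\prod_{j=1}^{r+2}(s+z^{C_j}+z^{C'_j}).
\]
Dividing by $s^2-4Q$ gives $g$.

Finally, put $s=2Q^{1/2}$ and take square roots in the group ring of
$\frac12H_2(Y,\ZZ)$. This gives
\[
z^{D_2/2}a_1+z^{D_1/2}a_2=\pm z^{D_3/2}\prod_j\big(z^{C_j/2}+z^{C'_j/2}\big).
\]
The two terms on the left are supported on different cosets of $H_2(Y,\ZZ)$,
so this determines $a_1$ and $a_2$. The sign is positive, because $a_1$
contains $z^{H-E_{11}}$ with coefficient $1$ by \eqref{eq:first order}.
\end{proof}

For $r=2$, the curves $C_j,C'_j$ are the eight lines outside $D$ which meet
$D_3$. With $\zeta_j=z^{C_j}+z^{C'_j}$, the last term of the equation becomes
\[
z^{D_3}\Big(\vartheta_3^2+\sum_j\zeta_j\,\vartheta_3
+\sum_{j<j'}\zeta_j\zeta_{j'}+4z^{D_1+D_2}\Big).
\]
The sum over $j<j'$ contributes the $24$ classes $\pi^*H$, as $\pi$ runs over
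the toric models with target $\PP^2$. The coefficients of $\vartheta_1$ and
$\vartheta_2$ have the same form as that of $\vartheta_3$, by symmetry. This
is the equation of \cite{GHKS}, Theorem 0.1, including its term
$4z^{D_1+D_2+D_3}$.

\end{document}
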